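# Maximal submanifolds of pseudo-hyperbolic space as self-expanders: a short proof of the Seppi–Smith–Toulisse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppi, Smith and Toulisse proved that taking the asymptotic boundary is a homeomorphism from the space of complete maximal $p$-submanifolds of $\mathbf H^{p,q}$ to the space of non-negative $(p-1)$-spheres. We give a short, self-contained proof. We run mean curvature flow in the flat space $\mathbb R^{p,q+1}$, starting from the null cone over the sphere. At time $1/(2p)$ the flow is the required submanifold. The only analytic tools are the maximum principle, short-time existence on a torus, and interior Schauder estimates.

## 1. Introduction

Fix $p\ge2$ and $q\ge0$. Give $E=\mathbb R^p\times\mathbb R^{q+1}$ the bilinear form
$$\langle (x,y),(x',y')\rangle=x\cdot x'-y\cdot y'.$$
Single bars $|\cdot|$ denote Euclidean norms. Pseudo-hyperbolic space $\mathbf H^{p,q}\subset\mathbf P(E)$ is the set of negative lines. It is doubly covered by, and takes its metric from, the quadric $Q=\{\langle X,X\rangle=-1\}$. Its boundary $\partial_\infty\mathbf H^{p,q}$ is the set of null lines.

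A triple of distinct null lines is *non-negative* if its span contains no negative-definite 2-plane, and *positive* if its span has signature $(2,1)$. A *non-negative sphere* is a subset of $\partial_\infty\mathbf H^{p,q}$ homeomorphic to $S^{p-1}$, all of whose triples are non-negative. When $p=2$ it must also contain a positive triple. Let $\mathcal B$ be the space of non-negative spheres, with the Hausdorff topology.

A *maximal submanifold* is a connected spacelike $p$-dimensional submanifold with zero mean curvature. Let $\mathcal M$ be the space of complete maximal submanifolds of $\mathbf H^{p,q}$, with the topology of smooth convergence on compact sets. Put $\partial_\infty M=\overline M\cap\partial_\infty\mathbf H^{p,q}$.

**Theorem A** (Seppi–Smith–Toulisse [SST]). *The map $\partial_\infty:\mathcal M\to\mathcal B$ is a homeomorphism. In particular, every non-negative sphere bounds a unique complete maximal submanifold.*

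### Previous work

For $q=1$, existence results are due to Andersson–Barbot–Béguin–Zeghib [ABBZ] and Bonsante–Schlenker [BS]. For $p=2$, existence and uniqueness are due to Collier–Tholozan–Toulisse [CTT] in the equivariant case and to Labourie–Toulisse–Wolf [LTW] in general.

To my knowledge, the only proof for all $(p,q)$ is that of [SST]. It is a continuity method in three parts:

- Compactness uses Ishihara's curvature bound [I] and an analysis of degenerating sequences.
- Uniqueness uses that compactness theory and a maximum principle.
- Openness, the longest part, uses asymptotic models for the ends and Fredholm theory for the Jacobi operator in Sobolev and Hölder spaces on a noncompact manifold.

### What is new

The contribution of this paper is a simpler proof of Theorem A. A submanifold $\Sigma\subset Q$ is maximal exactly when $\sqrt{2pt}\,\Sigma$ is a mean curvature flow in $E$. As $t\to0$, this flow tends to the null cone over the boundary sphere. The boundary condition at infinity thus becomes an initial condition for a system on $\mathbb R^p$, which we solve in three steps.

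1. We solve the flow for periodic initial data (Proposition 5).
2. We let the periodic data converge to the cone, using one local gradient estimate (Proposition 6). The same estimate gives completeness and continuous dependence.
3. A maximum principle shows that the limit flow is unique and lies in $\sqrt{2pt}\,Q$ (Proposition 7). Uniqueness makes it self-similar.

The proof uses no linearization, boundary estimates, or analysis of ends or degenerate limits. It uses no result of [SST], and neither Ishihara's theorem nor the Omori–Yau principle. It also gives the following at no extra cost.

**Corollary B.** *Every properly embedded maximal submanifold of $\mathbf H^{p,q}$ is complete, and its second fundamental form satisfies $\|\mathrm{II}\|^2\le p\min(p-1,q)$.*

The completeness statement is due to Trebeschi [Tr] for $q=1$; I know no reference for general $(p,q)$. For complete submanifolds, the bounds $pq$ and $p(p-1)$ are due to Ishihara [I] and Moriani–Trebeschi [MT] respectively. We do not address the separate theorem of [SST] on integrability of $\|\mathrm{II}\|$ for regular boundaries.

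Several ingredients have precedents, although we prove them all here. The evolution inequalities and quadric barriers of Section 3 belong to the theory of spacelike mean curvature flow developed by Ecker [E] and, in higher codimension, by Lambert–Lotay [LL]. The latter obtain self-expanders for strictly spacelike cones, whereas our cones are null. The link between cones and expanders goes back to Ecker–Huisken [EH]. The two-point function of Proposition 7 is a parabolic version of the one used in [CTT, LTW, SST].

### Standard facts used

Besides the weak maximum principle, we use three textbook facts.

**(F1) Short-time existence** [Ta, Ch. 15, §§7–8]. Let $(a^{ij})$ be a smooth positive-definite matrix function on an open set $\mathcal O$ of matrices. Let $\psi$ be a smooth periodic vector-valued map on $\mathbb R^p$ with $D\psi\in\mathcal O$ everywhere. Then $u_t=a^{ij}(Du)u_{ij}$, $u(\cdot,0)=\psi$, has a unique smooth periodic solution for a short time.

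**(F2) Interior Schauder estimates** [K, Ch. 8]. Let $w$ be a smooth solution of a scalar uniformly parabolic equation $w_t-a^{ij}w_{ij}=f$ on a cylinder. Away from the parabolic boundary, its $C^{2+\alpha,1+\alpha/2}$ norm is controlled by $\sup|w|$, the ellipticity constants, and the $C^{\alpha,\alpha/2}$ norms of $a^{ij}$ and $f$.

**(F3) Invariance of domain.** If a nonempty topological $d$-manifold is embedded as a closed subset of a connected manifold of dimension at most $d$, then the two are equal. (Manifolds have no boundary.)

## 2. Graphs and cones

A subset of $E$ is the graph of a 1-Lipschitz map on a subset of $\mathbb R^p$ if and only if $\langle Z-Z',Z-Z'\rangle\ge0$ for all its points $Z,Z'$.

An *admissible cone* is the graph $C$ of a 1-Lipschitz, positively 1-homogeneous map $\varphi:\mathbb R^p\to\mathbb R^{q+1}$ such that $|\varphi(x)|=|x|$ and $C\cap(-C)=\{0\}$. The vectors $Z(x)=(x,\varphi(x))$ are null, and
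$$\langle Z(x),Z(y)\rangle\le0,\qquad \langle Z(x),Z(-x)\rangle=-\tfrac12|\varphi(x)+\varphi(-x)|^2<0\quad(x\neq0).\tag{1}$$
Hence $-\int_{S^{p-1}}Z(y)\,dy$ has positive product with every nonzero vector of $C$. A large multiple $v_0$ of this vector satisfies
$$\langle Z,v_0\rangle\ge2|Z|\qquad\text{for all }Z\in C.\tag{2}$$

The next two lemmas translate the definitions into this language. They are elementary, and versions of them appear in [LTW, SST]. The first is proved in Section 6.

**Lemma 1.** *The map $C\mapsto\mathbf P(C)$ is a bijection from admissible cones, up to sign, onto $\mathcal B$. Moreover $\mathbf P(C_n)\to\mathbf P(C)$ if and only if, after replacing some $C_n$ by $-C_n$, we have $\varphi_n\to\varphi$ locally uniformly.*

An *entire spacelike graph* is the graph $\Sigma$ of a smooth map $u:\mathbb R^p\to\mathbb R^{q+1}$ whose induced metric
$$g_{ij}=\delta_{ij}-u_i\cdot u_j$$
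is positive definite. Subscripts on $u$ denote partial derivatives. Such a map is 1-Lipschitz. So if $\Sigma\subset Q$, then $\langle X,X'\rangle\le-1$ for all $X,X'\in\Sigma$. In that case $\Sigma$ is disjoint from $-\Sigma$ and embeds properly in $\mathbf H^{p,q}$.

**Lemma 2.** *Let $M\subset\mathbf H^{p,q}$ be a connected spacelike $p$-submanifold that is complete or properly embedded. Its preimage in $Q$ is $\Sigma\sqcup(-\Sigma)$ for an entire spacelike graph $\Sigma$. There is an admissible cone $C$ with $\partial_\infty M=\mathbf P(C)$ and $\langle X,Z\rangle\le0$ for all $X\in\Sigma$, $Z\in C$.*

*Proof.* Let $\Sigma$ be a component of the preimage. The projection $\Sigma\to\mathbb R^p$ does not decrease lengths of tangent vectors. Either $\Sigma$ is complete or this projection is proper. In both cases the projection is a covering, hence a diffeomorphism.

Let $C$ be the set of limits of sequences $s_nX_n$ with $s_n\downarrow0$ and $X_n\in\Sigma$. It is a cone of null vectors, and $\mathbf P(C)=\partial_\infty M$. From $\langle X,X'\rangle\le-1$ we get $\langle X,Z\rangle\le0$ and $\langle Z,Z'\rangle\le0$ for $Z,Z'\in C$. So $C$ is the graph of a 1-Lipschitz map. Its domain is $\mathbb R^p$, because $s\,u(x/s)$ stays bounded as $s\to0$.

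Finally, suppose $\pm(a,b)\in C$ with $|a|=|b|=1$. Then $\Sigma$ is orthogonal to $(a,b)$, that is, $b\cdot u(x)=a\cdot x$. This gives $|Du(a)|\ge1$, contradicting $g>0$. ∎

## 3. Mean curvature flow in $E$

Let $X(x,t)=(x,u(x,t))$ be a smooth family of spacelike graphs $\Sigma_t$. Their normal spaces are negative definite. Let $A_{ij}=X_{ij}^\perp$ be the second fundamental form in $E$, and let $H=g^{ij}A_{ij}$. Repeated indices are summed. Double bars denote the positive norms given by $g$ on tangent spaces and by $-\langle\cdot,\cdot\rangle$ on normal spaces. Subtracting the tangential part of $X_{ij}=(0,u_{ij})$ gives
$$\|A\|^2=g^{ik}g^{jl}\Big(u_{ij}\cdot u_{kl}+g^{rs}(u_{ij}\cdot u_r)(u_{kl}\cdot u_s)\Big)\ \ge\ |D^2u|^2,\tag{3}$$
where the inequality holds because $g^{-1}\ge I$.

We study the system
$$\Box u=0,\qquad\text{where }\ \Box=\partial_t-g^{ij}\partial_i\partial_j.\tag{4}$$
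Solutions are always understood to be smooth and spacelike. The vector $\Box X=(0,\Box u)$ vanishes if and only if its normal part does. So (4) is mean curvature flow, $X_t^\perp=H$.

Along a solution, $\Box=\partial_t^\perp-\Delta_g$, where $\partial_t^\perp$ differentiates along normal trajectories. Indeed, the difference of the two operators is a spatial vector field that annihilates the coordinates $x^i$. Thus both the flow and the operator $\Box$ are invariant under isometries of $E$.

For fixed $Z\in E$, the equation $\Box X=0$ gives
$$\Box\langle X-Z,X-Z\rangle=-2g^{ij}g_{ij}=-2p.\tag{5}$$

Put $m=\min(p,q+1)$.

**Lemma 3.** *Let $\ell=\langle X,v\rangle$ with $v\in E$ fixed. Along a solution of (4),*
$$\Box\|\nabla\ell\|^2\le0,\qquad \Box\|A\|^2\le-\tfrac2m\|A\|^4.$$

*Proof.* By invariance, we may assume $Du=0$ at the point considered. We have $g^{ij}=\delta_{ij}+u_i\cdot u_j+O(|Du|^4)$. Differentiating (4) therefore gives, at that point,
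$$\Box u_k=0,\qquad \Box u_{kl}=2(u_{ik}\cdot u_{jl})\,u_{ij}.$$
Terms that are $O(|Du|^3)$ contribute nothing to $\Box$ there.

Write $\ell=a\cdot x+b\cdot u$. Then $\|\nabla\ell\|^2=\sum_i(a_i+b\cdot u_i)^2+|a_iu_i|^2+O(|Du|^3)$, so
$$\Box\|\nabla\ell\|^2=-2\sum_{i,j}(b\cdot u_{ij})^2-2\sum_j|a_iu_{ij}|^2\le0.$$

Next, (3) gives
$$\|A\|^2=|D^2u|^2+2(u_i\cdot u_k)(u_{ij}\cdot u_{kj})+\sum_{i,j,r}(u_{ij}\cdot u_r)^2+O(|Du|^4).$$
Let $B_\alpha$ be the Hessian of the $\alpha$-th component of $u$, and set
$$S=\sum_\alpha B_\alpha^2,\qquad G=\big(\operatorname{tr}B_\alpha B_\beta\big)_{\alpha,\beta},\qquad \Theta=(u_{ik}\cdot u_{jl})(u_{ij}\cdot u_{kl}).$$
Note that $|G|^2=\sum(u_{ij}\cdot u_{kl})^2$. Applying $\Box$ to the three terms in turn,
$$\Box\|A\|^2=\big(4\Theta-2|D^3u|^2\big)-4|S|^2-2|G|^2.$$
By Cauchy–Schwarz, $\Theta\le|G|^2$, and also
$$\Theta=\sum_{\alpha,\beta}\operatorname{tr}\big((B_\alpha B_\beta)^2\big)\le\sum_{\alpha,\beta}|B_\alpha B_\beta|^2=|S|^2.$$
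Hence $\Box\|A\|^2\le-2\max(|S|^2,|G|^2)$. The matrices $S$ and $G$ have sizes $p$ and $q+1$, and both have trace $\|A\|^2$. So this maximum is at least $\|A\|^4/m$. ∎

**Lemma 4.** *For a solution of (4) on a cylinder, bounds on $u$, $D^2u$ and $g^{-1}$ give bounds on all derivatives of $u$ away from the parabolic boundary.*

*Proof.* By (4), $u_t$ is bounded. Comparing $Du$ with difference quotients of step $h$ gives
$$|Du(x,t)-Du(x,s)|\le c\,(h+|t-s|/h).$$
Taking $h=|t-s|^{1/2}$ shows that the uniformly elliptic coefficients $g^{ij}$ are bounded in $C^{\alpha,\alpha/2}$. Apply (F2) to each component of $u$, and then successively to its spatial derivatives. Time derivatives are then bounded by (4). ∎

**Definition.** Let $\varphi:\mathbb R^p\to\mathbb R^{q+1}$ be 1-Lipschitz. A *flow from $\varphi$*, or from its graph, is a solution of (4) on $\mathbb R^p\times(0,\infty)$ such that
$$\langle X-Z,X-Z\rangle\ge-2pt\qquad\text{for all }X\in\Sigma_t,\ Z\in\operatorname{graph}\varphi.\tag{6}$$

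Taking $X$ and $Z$ over the same point $x$, we see that such a flow satisfies
$$|u(x,t)-\varphi(x)|\le\sqrt{2pt}.\tag{7}$$

**Proposition 5 (periodic data).** *If $\varphi$ is smooth, periodic under a lattice, and has spacelike graph, then there is a flow from $\varphi$ with*
$$\|A\|^2\le\frac m{2t}.\tag{8}$$

*Proof.* Let $u$ be the periodic solution given by (F1), on its maximal interval $[0,T)$. Apply the maximum principle on the torus. By (4), $u$ is bounded. By Lemma 3, $\operatorname{tr}g^{-1}=\sum_i\|\nabla x^i\|^2$ is bounded. At a positive maximum of $t\|A\|^2$ over a time interval $[0,T']$ with $T'<T$, Lemma 3 gives
$$0\le\|A\|^2-\tfrac{2t}m\|A\|^4.$$
This proves (8).

If $T$ were finite, then (3) and Lemma 4 would extend $u$ smoothly to a spacelike graph at time $T$, and (F1) would continue it. So $T=\infty$.

For $Z\in\operatorname{graph}\varphi$, let $f=\langle X-Z,X-Z\rangle+2pt$. Then $\Box f=0$ by (5), and $f\ge0$ at $t=0$. Since $u$ is bounded, $f\to+\infty$ as $|x|\to\infty$, uniformly in $t$. The maximum principle gives $f\ge0$, which is (6). ∎

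## 4. Flows from an admissible cone

In this section $C=\operatorname{graph}\varphi$ is an admissible cone and $v_0$ is as in (2).

**Proposition 6 (compactness).** *Let $\varphi_n$ be 1-Lipschitz maps converging locally uniformly to $\varphi$. Let $u^{(n)}$ be flows from $\varphi_n$ satisfying (8). Then a subsequence converges in $C^\infty_{\rm loc}(\mathbb R^p\times(0,\infty))$ to a flow from $C$. This flow satisfies (8), and each $\Sigma_t$ is complete.*

*Proof.* Fix $T>1$ and consider the graph of $u^{(n)}(\cdot,t)$ for $t\in[1/T,T]$. On it, $\|A\|\le K:=\sqrt{mT/2}$. Let $|v-v_0|\le1$ and put $\ell=\langle X,v\rangle$.

By (2), $\langle Z,v\rangle\ge|Z|$ on $C$. Hence by (7), wherever $|\varphi_n-\varphi|\le1$ we have
$$|x|-c\le\ell\le c(1+|x|),\tag{9}$$
with a constant $c=c(p,T,v_0)\ge1$. Fix $R>0$, and take $n$ so large that $|\varphi_n-\varphi|\le1$ for $|x|\le c(R+3)$.

Put $w=(\|\nabla\ell\|^2+|v|^2)^{1/2}$. We have
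$$\nabla^2\ell=\langle A,v^\perp\rangle,\qquad \|v^\perp\|^2=\|\nabla\ell\|^2-\langle v,v\rangle\le w^2.$$
So $\|\nabla^2\ell\|\le Kw$, and therefore $\|\nabla w\|\le K\|\nabla\ell\|$. It follows that *$w-K\ell$ is nondecreasing along trajectories of $-\nabla\ell$.*

Follow the trajectory starting at a point $x_0$ with $|x_0|\le R$. Since $\ell$ decreases along it, (9) keeps it in the ball $|x|\le c(R+2)$, where $\ell\ge-c$. So it continues forever, and $\|\nabla\ell\|^2$ is integrable along it. In particular $w\to|v|$ along some sequence of its points. Therefore
$$\|\nabla\ell\|(x_0)\le w(x_0)\le|v|+K(\ell(x_0)+c)\le c_1(1+|x_0|),$$
where $c_1$ is independent of $R$, $n$, $t$ and $v$.

A $g$-unit tangent vector $\xi\in E$ at $x_0$ thus satisfies $|\langle\xi,v\rangle|\le c_1(1+|x_0|)$ for all $v$ in a Euclidean ball of radius 1. So $|\xi|\le c_1(1+|x_0|)$. We conclude that, for all large $n$,
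$$g\ \ge\ \frac{I}{c_1^2(1+|x|)^2}\qquad\text{on }\{|x|\le R\}\times[1/T,T].\tag{10}$$

By (3), (7), (8) and (10), Lemma 4 applies uniformly in $n$ on compact sets. A subsequence therefore converges smoothly to a spacelike solution of (4). Inequalities (6) and (8) pass to the limit. So does (10), now for every $R$ with the same $c_1$. This gives completeness, since $\int_0^\infty dr/(1+r)=\infty$. ∎

Because $C$ is a cone of null vectors, condition (6) for $C$ is equivalent to
$$\langle X,X\rangle\ge-2pt\quad\text{and}\quad\langle X,Z\rangle\le0\qquad(X\in\Sigma_t,\ Z\in C).\tag{11}$$

**Proposition 7 (uniqueness).** *There is at most one flow from $C$, and it satisfies $\langle X,X\rangle=-2pt$.*

*Proof.* Let $X(x,t)$ and $Y(y,t)$ be flows from $C$, possibly equal.

*A coupled operator.* Fix $(x,y,t)$. By the singular value decomposition, the two tangent planes have orthonormal bases $(e_i)$ and $(e_i')$ with $\langle e_i,e_j'\rangle=0$ for $i\ne j$ and $\mu_i:=\langle e_i,e_i'\rangle\ge0$. For each $i$, the vector $e_i'-\mu_ie_i$ is normal to the first plane, so its square $1-\mu_i^2$ is nonpositive. Thus $\mu_i\ge1$.

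Let $\zeta_i\in\mathbb R^p\times\mathbb R^p$ be the pair formed by the $\mathbb R^p$-components of $e_i$ and $e_i'$. For functions $f(x,y,t)$, define
$$Lf=\partial_tf-\sum_iD^2f(\zeta_i,\zeta_i).$$
We need no regularity of these coefficients. On functions of $(x,t)$ alone, or of $(y,t)$ alone, $L$ is the operator $\Box$ of the corresponding flow. Hence $LX=LY=0$, and
$$L\langle X-Y,X-Y\rangle=-2\sum_i\langle e_i-e_i',e_i-e_i'\rangle=4\sum_i(\mu_i-1)\ge0.\tag{12}$$

*A maximum principle.* We claim that if $f$ is smooth, $Lf\ge0$, and $f\ge-c(t+\sqrt t)$ for a constant $c$, then $f\ge0$.

Let $h=\langle X+Y,v_0\rangle+t$. Then $Lh=1$, and (2) and (7) give
$$h\ge|x|+|y|-2|v_0|\sqrt{2pt}.$$
For $\varepsilon>0$ and $0<s<T$, the function $f+\varepsilon h$ therefore attains its minimum on $\mathbb R^{2p}\times[s,T]$. Since $L(f+\varepsilon h)>0$, it does so at $t=s$. So on this set
$$f+\varepsilon h\ge-c(s+\sqrt s)-2\varepsilon|v_0|\sqrt{2ps}.$$
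Letting $s\to0$ and $\varepsilon\to0$ proves the claim.

We apply it three times.

1. Fix a point $Y_0$ of the second flow and let $f=-\langle X,Y_0\rangle$. Then $Lf=0$. By (11), $-\langle Z,Y_0\rangle\ge0$ on $C$, so (7) gives $f\ge-|Y_0|\sqrt{2pt}$. Hence $\langle X,Y\rangle\le0$ everywhere.

2. Let $f=\langle X-Y,X-Y\rangle$. By (11) and step 1, $f\ge-4pt$. By (12), $Lf\ge0$. Hence $f\ge0$. At $x=y$ we have $f=-|X-Y|^2$, so the two flows coincide.

3. Let $f=-\langle X,X\rangle-2pt$. By step 1, $f\ge-2pt$. By (5), $Lf=0$. Hence $f\ge0$, and (11) forces $f=0$. ∎

## 5. Proof of Theorem A and Corollary B

Let $\Sigma\subset Q$ be an entire spacelike graph. Its position vector $X$ is normal to it, and its second fundamental forms in $E$ and in $Q$ are related by
$$A=\mathrm{II}+g\,X.\tag{13}$$
So $\Sigma$ is maximal if and only if $H=pX$. Put $r=\sqrt{2pt}$. At the point $rX$, the family $r\Sigma$ has normal velocity $pX/r$ and mean curvature $H/r$. Hence
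$$\Sigma\text{ is maximal in }Q\iff\sqrt{2pt}\,\Sigma\text{ solves (4)}.\tag{14}$$

**Uniqueness.** Let $M$ be maximal, and either complete or properly embedded. Take $\Sigma$ and $C$ from Lemma 2. By Lemma 1, $\partial_\infty M=\mathbf P(C)$ belongs to $\mathcal B$ and determines $\pm C$. By (11) and (14), $\sqrt{2pt}\,\Sigma$ is a flow from $C$. By Proposition 7, $C$ determines $\Sigma$. So $\partial_\infty M$ determines $M$.

**Existence.** Let $\Lambda\in\mathcal B$, and write $\Lambda=\mathbf P(C)$ with $C=\operatorname{graph}\varphi$ admissible. Let $\sigma_n:\mathbb R^p\to\mathbb R^p$ apply to each coordinate the $4n$-periodic zigzag of slopes $\pm1$ that is the identity on $[-n,n]$. Let $\varphi_n$ be the mollification of $(1-\frac1n)\,\varphi\circ\sigma_n$ at scale $1/n$. These maps are smooth, periodic and $(1-\frac1n)$-Lipschitz, and they converge locally uniformly to $\varphi$.

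Propositions 5 and 6 give a flow $u$ from $C$ that satisfies (8) and has complete slices. For $\lambda>0$, the map $\lambda^{-1}u(\lambda x,\lambda^2t)$ is also a flow from $C$. By Proposition 7 it equals $u$, and
$$\Sigma_t=\sqrt{2pt}\,\Sigma,\qquad\text{where }\ \Sigma:=\Sigma_{1/(2p)}\subset Q.$$
By (14), $\Sigma$ is maximal, so its image $M\subset\mathbf H^{p,q}$ belongs to $\mathcal M$. By (7), the map $U=u(\cdot,1/(2p))$ with graph $\Sigma$ satisfies
$$|U-\varphi|\le1.\tag{15}$$
Hence $\partial_\infty M=\mathbf P(C)=\Lambda$. Thus $\partial_\infty:\mathcal M\to\mathcal B$ is a bijection.

**Continuity of $\partial_\infty^{-1}$.** Let $\Lambda_n\to\Lambda$. By Lemma 1, we may choose the cones so that $\varphi_n\to\varphi$ locally uniformly. The flows just constructed from these cones satisfy (8). By Propositions 6 and 7, every subsequence of them has a further subsequence converging smoothly to the unique flow from $C$. Hence $U^{(n)}\to U$ in $C^\infty_{\rm loc}$, so $M_n\to M$.

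**Continuity of $\partial_\infty$.** Let $M_n\to M$. Choose the lifts $\Sigma_n$ so that they contain points converging to a point of $\Sigma$. The maps $U^{(n)}$ are 1-Lipschitz, hence locally uniformly precompact. The graph of any subsequential limit is connected, lies in $\Sigma\sqcup(-\Sigma)$ and meets $\Sigma$, so it is $\Sigma$. Thus $U^{(n)}\to U$ locally uniformly. By (15) and homogeneity,
$$\sup_{|x|=1}|\varphi_n-\varphi|\le\frac1R\Big(2+\sup_{|x|=R}|U^{(n)}-U|\Big).$$
Let $n\to\infty$ and then $R\to\infty$. By Lemma 1, $\partial_\infty M_n\to\partial_\infty M$. This proves Theorem A. ∎

**Proof of Corollary B.** The uniqueness argument covers properly embedded maximal submanifolds. Any such $M$ therefore equals the complete one constructed above from $\partial_\infty M$. By (13), and (8) at $t=1/(2p)$,
$$\|\mathrm{II}\|^2=\|A\|^2-p\le p(m-1)=p\min(p-1,q).\qquad∎$$

## 6. Proof of Lemma 1

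The Gram matrix of three null vectors $a,b,c$ has trace $0$ and determinant $2\tau$, where $\tau=\langle a,b\rangle\langle b,c\rangle\langle c,a\rangle$. So a triple is non-negative if and only if $\tau\le0$, and positive if and only if $\tau<0$.

Let $\Lambda\subset\partial_\infty\mathbf H^{p,q}$ be a topological $(p-1)$-sphere whose triples are all non-negative. For $[a]\in\Lambda$, put $\Lambda_a=\Lambda\setminus\mathbf P(a^\perp)$. This set is open in $\Lambda$, so it is a $(p-1)$-manifold.

**Claim.** *If $\Lambda_a$ is nonempty, then it is connected and contains two non-orthogonal points.*

Choose a null vector $a'$ with $\langle a,a'\rangle=-1$. The space $W=\{a,a'\}^\perp$ has signature $(p-1,q)$. It parametrizes the null lines not orthogonal to $a$, through $b_w=a'+w+\frac12\langle w,w\rangle a$. We have
$$\langle a,b_w\rangle=-1,\qquad\langle b_w,b_{w'}\rangle=-\tfrac12\langle w-w',w-w'\rangle.$$
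Since $\tau\le0$, the closed subset $\Lambda_a$ of $W$ is the graph of a 1-Lipschitz map on a closed subset of $\mathbb R^{p-1}$. By (F3) that subset is all of $\mathbb R^{p-1}$, so $\Lambda_a$ is connected.

Suppose the points of $\Lambda_a$ are pairwise orthogonal. They then span a totally isotropic space $V$, and $\dim V\le p$. The set $\Lambda_a$ is closed in the affine space $\mathbf P(V)\setminus\mathbf P(a^\perp)$. By (F3) it equals this space, and $\dim V=p$. Taking closures gives $\mathbf P(V)\subset\Lambda$, and (F3) gives $\mathbf P(V)=\Lambda$. But then $a\in V$, so $\Lambda_a$ is empty. This contradiction proves the Claim.

**From cones to spheres.** If $C$ is admissible, then $x\mapsto[Z(x)]$ embeds $S^{p-1}$ onto $\Lambda=\mathbf P(C)$. By (1), all triples are non-negative and every $\Lambda_a$ is nonempty. The Claim provides a positive triple. So $\Lambda\in\mathcal B$.

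**From spheres to cones.** Let $\Lambda\in\mathcal B$. We first lift $\Lambda$ homeomorphically to a subset $\hat\Lambda$ of the Euclidean unit sphere of $E$. For $p\ge3$ this is possible because $\Lambda$ is simply connected.

For $p=2$, take a positive triple, and choose unit representatives $a,b,c$ with negative mutual products. The triple cuts the circle $\Lambda$ into three arcs. Being connected, $\Lambda_a$ contains the arc from $[b]$ to $[c]$. Lift this arc by requiring $\langle a,\cdot\rangle<0$; the lift joins $b$ to $c$. Lift the other two arcs in the same way. The three lifts fit together to give $\hat\Lambda$.

Now let $a\in\hat\Lambda$ with $\Lambda_a\ne\emptyset$. By the Claim, $\langle a,\cdot\rangle$ has constant sign on the lift of $\Lambda_a$, and this lift contains non-orthogonal points $b,c$. Since $\Lambda_a$ and $\Lambda_b$ are connected, the products $\langle a,c\rangle$, $\langle a,b\rangle$ and $\langle b,c\rangle$ have the same sign. Since $\tau\le0$, that sign is negative.

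Thus all products on $\hat\Lambda$ are nonpositive. So $C=\mathbb R_{\ge0}\hat\Lambda$ is the graph of a 1-Lipschitz map on a cone in $\mathbb R^p$. That cone meets $S^{p-1}$ in a homeomorphic copy of $\Lambda$, so by (F3) it is all of $\mathbb R^p$. Also $C\cap(-C)=\{0\}$, because $\hat\Lambda\to\Lambda$ is injective. Hence $C$ is admissible and $\mathbf P(C)=\Lambda$.

**Signs and convergence.** Let $C'$ be the graph of a continuous, positively 1-homogeneous map on $\mathbb R^p$ with $\mathbf P(C')=\mathbf P(C)$. The connected set $C'\setminus\{0\}$ lies in $C$ or in $-C$. Since all three are graphs over $\mathbb R^p$, we get $C'=\pm C$. This proves injectivity up to sign.

If $\mathbf P(C_n)\to\mathbf P(C)$, the same remark applies to every Arzelà–Ascoli limit of the $\varphi_n$. So $\varphi_n\to\varphi$ locally uniformly after changes of sign of the cones. The converse is immediate. ∎
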